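\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cV}{\mathcal V}
\newcommand{\ve}{\varepsilon}

\title[Random lattices avoiding a convex body]{The probability that a random lattice avoids a convex body: a closed formula and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p(\fC)$ be the probability that a Haar-random unimodular lattice in $\R^d$ has no non-zero point in $\fC$. Str\"ombergsson determined $p(\fC)$, up to a bounded dilation of $\fC$, for balls, cut balls, cones and cylinders, and asked for a geometrically transparent expression valid for all convex sets. We give such an expression, in terms of mixed volumes of parallel sections of the polar body. Logarithmic factors can occur, for example $(\log|\fC|)^{d-2}$ at a face of codimension two. For balls, and more generally near boundary points of positive curvature, we replace the known bounds by asymptotic formulas. In particular, a ball of radius $r$ with the origin on its boundary is avoided with probability asymptotic to $r^{-2d}/(2^{d+1}(d+1)\zeta(d))$.
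\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}

Fix $d\geq2$ and write $n=d-1$. A \emph{random lattice} in $\R^d$ is one distributed according to the $\mathrm{SL}_d(\R)$-invariant probability measure on the lattices of a given covolume, which is one unless we say otherwise. We say that $L$ \emph{avoids} $\fC\subset\R^d$ if $L\cap\fC\subset\{0\}$, and we set
\[
p(\fC)=\PP(L\text{ avoids }\fC).
\]
Probabilities of this kind are the limit laws in several problems on lattice points, among them the free path length in the periodic Lorentz gas \cite{MS1}. We write $|\fC|$ for volume. Unless otherwise stated, implied constants depend only on $d$, and so do the positive constants $c,C$, whose values may change between occurrences.

Athreya and Margulis \cite{AM} proved that $p(\fC)\ll|\fC|^{-1}$ for every measurable set. Str\"ombergsson \cite{S} showed that this is the true order for a large convex set lying well away from the origin. When the origin is close to the boundary, the answer depends on the local geometry. He found it for balls \cite[Thm.\ 1.2]{S}, and for cut balls, cones and cylinders with the origin in a base \cite[Thm.\ 1.3, Cor.\ 1.4]{S}. His bounds are sharp up to a dilation of $\fC$ by a constant depending on $d$. For example, $p(\fC)\asymp|\fC|^{-2}$ for a large ball with $0\in\partial\fC$.

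For a general convex set, \cite{S} gives a sharp bound only through a recursion on the dimension, in which every hyperplane section through the origin has to be brought into John position at every step. Remark 2.2 of \cite{S} asks whether this can be replaced by something geometrically more transparent. Asymptotic formulas are known for a cylinder with the origin in a base, by Marklof and Str\"ombergsson \cite{MS2}, and for the related problem of the covering radius of a simplex \cite{S2}. The different regime of large dimension and moderate volume is studied in \cite{Schmidt,Klartag}.

We give a closed formula for the order of $p(\fC)$ for all convex bodies, and we sharpen \cite[Thm.\ 1.2]{S} to an asymptotic formula. As in \cite{S}, the starting point is that a lattice avoiding a large body lies in a family of widely spaced hyperplanes. In \cite{S} one fixes the hyperplane through the origin and estimates a probability inside it by induction. Here we fix the $n$-dimensional lattice inside the hyperplane, and measure the set of \emph{slopes} of the hyperplane for which this lattice avoids $\fC$.

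\subsection{The order of $p(\fC)$ for an arbitrary convex body}

Let $\fC$ be a convex body (compact, with non-empty interior) with centroid $g$. For $0<\sigma<1$ put
\begin{equation}\label{Qdef}
Q_\sigma=\bigl\{y\in\R^d:\ y\cdot g=\sigma^{-1},\ \ y\cdot x\geq-1\text{ for all }x\in\fC\bigr\}.
\end{equation}
These are parallel sections of the reflected polar body of $\fC$. The points of $Q_\sigma$ correspond to the hyperplanes through $-\sigma g$ which do not cut $\fC$. Given $1>\sigma_1>\dots>\sigma_n>0$, let
\[
m_j=\|g\|^{-1}\,V\bigl(Q_{\sigma_1},\dots,Q_{\sigma_{j-1}},Q_{\sigma_j},\dots,Q_{\sigma_j}\bigr)\qquad(1\leq j\leq n),
\]
where $V$ is the $n$-dimensional mixed volume; we put $m_j=0$ if one of the sets is empty. A linear map $T$ applied to $\fC$ divides each $m_j$ by $|\det T|$. With $I(\cdot)$ denoting the indicator function, define
\begin{equation}\label{Fdef}
F(\fC)=\int_{1>\sigma_1>\dots>\sigma_n>0}I(m_n\geq1)\prod_{j=1}^{n-1}\min(1,m_j)\;d\sigma_1\cdots d\sigma_n.
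\end{equation}

\begin{thm}\label{main}
There are $k_0,k_1,k_2>0$, depending only on $d$, such that
\[
F(k_2\fC)\leq p(\fC)\leq F(k_1\fC)
\]
for every convex body $\fC\subset\R^d$ with $|\fC|\geq k_0$ and $\frac12g\in\fC$.
\end{thm}

The origin may lie inside, outside or on the boundary of $\fC$. The two hypotheses only remove cases that are already understood. If $\frac12g\notin\fC$, then $p(\fC)\asymp|\fC|^{-1}$ for large volume \cite[Lemma 2.5, Cor.\ 2.12]{S}. If $|\fC|<k_0$, then a bounded contraction of $\fC$ is avoided with probability greater than $\frac12$. Thus Theorem \ref{main} answers the question in \cite[Remark 2.2]{S}: all that matters is how $\fC$ looks from the points of the segment $[-g,0]$.

\subsection{Boundary points of power type; polytopes}

Let $q=(q_1,\dots,q_n)$ with $1\leq q_1\leq\dots\leq q_n\leq\infty$ and $q_1<\infty$, and put
\[
K_q=\bigl\{x\in\R^d:\ 0\leq x_d\leq1,\ \ |x_i|\leq x_d^{1/q_i}\ (1\leq i\leq n)\bigr\},
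\]
with $x_d^0=1$. We say that $\fC$ has \emph{type $q$} at the origin if $TK_q\subset\fC\subset T'K_q$ for some $T,T'\in\mathrm{GL}_d(\R)$.

\begin{cor}\label{power}
Suppose that $\fC$ has type $q$ at the origin. Let $\alpha$ be the least of the numbers
\[
\alpha_k=n-k+\frac{k}{q_1^{-1}+\dots+q_k^{-1}}\qquad(1\leq k\leq n),
\]
and let $\nu$ be the number of $k$ with $\alpha_k=\alpha$. Then, with constants depending on $\fC$,
\[
p(R\fC)\asymp|R\fC|^{-\alpha}\,(\log|R\fC|)^{\nu-1}\qquad\text{as }R\to\infty.
\]
\end{cor}

The types $(2,\dots,2)$ and $(1,2,\dots,2)$ give the exponents $2$ and $2-\frac2d$ found in \cite{S} for a ball and for the rim of a cylinder. The lateral surface of a circular cylinder has type $(2,\dots,2,\infty)$. In terms of the volume $v$, the order there is $v^{-3}$ for $d=3$, $v^{-3}\log v$ for $d=4$, and $v^{-2(d-1)/(d-2)}$ for $d\geq5$.

\begin{cor}\label{poly}
Let $\fC$ be a polytope, with the origin in the relative interior of a face of codimension $k\geq2$. As $v=|R\fC|\to\infty$, with constants depending on $\fC$,
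\[
p(R\fC)\asymp\begin{cases}v^{-(d-1)}(\log v)^{d-2}&\text{if }k=2,\\ v^{-(d-1)/(k-1)}&\text{if }k\geq3.\end{cases}
\]
\end{cor}

\subsection{Asymptotic formulas for balls and smooth bodies}

For a lattice $\Gamma\subset\R^n$ and $s\in\R$, let
\[
\cV_s(\Gamma)=\bigl\{z\in\R^n:\ 2z\cdot x\leq\|x\|^2+s\ \text{ for all }x\in\Gamma\setminus\{0\}\bigr\}.
\]
Taking $\Gamma$ random of covolume one, define
\[
W(s)=\E|\cV_s(\Gamma)|,\qquad\Psi(\theta)=(d+1)\int_0^1a^d\,W(\theta a^{-2/n})\,da.
\]
These are finite (see Lemma \ref{tail}) and non-decreasing. Since $\cV_0(\Gamma)$ is the Voronoi cell of $\Gamma$, we have $W(0)=\Psi(0)=1$. The set $\cV_s(\Gamma)$ is convex and symmetric, so it has interior points exactly when $\|x\|^2>-s$ for all non-zero $x\in\Gamma$. Hence $\Psi(\theta)>0$ if and only if $\theta>-\gamma_n$, where $\gamma_n$ is Hermite's constant. For $s>0$ the set $\cV_s(\Gamma)$ contains a ball of radius $\sqrt s$, so $\Psi(\theta)\gg\theta^{n/2}$ for $\theta>0$.

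Let $K\subset\{x_d\geq0\}$ be a fixed convex body. Suppose that near the origin $\partial K$ is the graph of a function $\phi$ on $\R^n$ with
\begin{equation}\label{taylor}
\phi(x)=\tfrac12x\cdot Hx+o(\|x\|^2),
\end{equation}
so that $\det H$ is the Gauss curvature of $\partial K$ at $0$.

\begin{thm}\label{near}
Assume $\det H>0$. Let $\fC=RK+\delta e_d$, where $R\to\infty$ and $\delta/R\to0$. Let $\kappa$ be the Gauss curvature of $\partial\fC$ at $\delta e_d$, let $w$ be the width of $\fC$ in the direction $e_d$, and put $\theta=2\delta(w^2/\kappa)^{1/n}$. Then
\begin{equation}\label{nearres}
p(\fC)=\frac{\kappa}{(d+1)\zeta(d)\,w^{d+1}}\Bigl(\Psi(\theta)+o\bigl(1+\Psi(\theta)\bigr)\Bigr).
\end{equation}
If $\limsup\theta<-\gamma_n$, then $p(\fC)=0$ for all large $R$.
\end{thm}

Thus $\theta=-\gamma_n$ is the exact asymptotic threshold for $p(\fC)$ to vanish. At $\delta=0$ the constant is explicit.

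\begin{cor}\label{bdry}
Let $K$ satisfy \eqref{taylor}, with $\det H=0$ allowed, and let $w_0$ be its width in the direction $e_d$. Then
\[
\lim_{R\to\infty}R^{2d}p(RK)=\frac{\det H}{(d+1)\zeta(d)\,w_0^{d+1}}.
\]
In particular, for a ball $\fC$ of radius $r\to\infty$ with $0\in\partial\fC$,
\[
p(\fC)\sim\frac{r^{-2d}}{2^{d+1}(d+1)\zeta(d)}.
\]
\end{cor}

By Alexandrov's theorem, the first formula applies at almost every boundary point of every convex body. The second gives the probability that a given point of norm $r$ lies in the Voronoi cell of a random lattice.

When the origin is further away no smoothness is needed. The following is proved by the argument used for simplices in \cite{S2}.

\begin{thm}\label{far}
Fix a convex body $K$ and $\eta>0$. As $R\to\infty$, uniformly over the translates $\fC$ of $RK$ at distance at least $\eta R$ from the origin,
\[
p(\fC)\sim\frac1{2\zeta(d)}\bigl|\{y\in\R^d:\ y\cdot x\notin\Z\text{ for all }x\in\fC\}\bigr|.
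\]
\end{thm}

For a ball of radius $r$ at signed distance $\delta$ from the origin, $\theta=(2r)^{1+2/n}\delta$. If $\delta\leq-\eta r$, then $p(\fC)=0$ for large $r$ by Minkowski's theorem. So Theorems \ref{near} and \ref{far} together cover all positions of a large ball. We do not obtain rates of convergence, and we do not treat the conditional probabilities also studied in \cite{S}.

\subsection{Organization of the paper}

Section \ref{s2} estimates the probability that a random lattice has independent vectors in a chain of convex bodies; this is where the mixed volumes enter. Theorem \ref{main} is proved in Section \ref{s3}, Corollaries \ref{power} and \ref{poly} in Section \ref{s4}, and the asymptotic formulas in Section \ref{s5}.

\section{Independent lattice vectors in nested convex bodies}\label{s2}

\subsection{Preliminaries}

We use Siegel's formula \cite{Siegel} in the following form; cf.\ \cite[(2.12) and Sec.\ 5.1]{S}. Let $k\geq2$. For $y\in\R^k\setminus\{0\}$ there is a probability measure $\PP_y$ on the unimodular lattices $\Lambda\subset\R^k$ having $y$ as a primitive vector, such that
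\begin{equation}\label{siegel}
\E\sum_{y\in\Lambda\text{ primitive}}f(y,\Lambda)=\frac1{\zeta(k)}\int_{\R^k}\E_y f(y,\Lambda)\,dy
\end{equation}
for all measurable $f\geq0$. Under $\PP_y$, the orthogonal projection of $\Lambda$ to $y^\perp$ is a random lattice of covolume $\|y\|^{-1}$. The dual $L^*$ of a random lattice is random. When $\Lambda=L^*$, the lattice $L\cap y^\perp$ is therefore, under $\PP_y$, random of covolume $\|y\|$. In dimension one there is just one lattice of each covolume.

The flatness theorem \cite{KL} says that if a convex body $K$ contains at most one point of $L$, then the interval $y\cdot K$ has length $O(1)$ for some primitive $y\in L^*$. Mahler's transference theorem \cite[Ch.\ VIII]{Cassels} says that the successive minima of a symmetric convex body $B\subset\R^n$ and its polar satisfy $\lambda_i(B,\Gamma)\lambda_{n+1-i}(B^\circ,\Gamma^*)\leq n!$.

The following facts can be found in \cite{Schneider}. Mixed volumes are monotone, multilinear and translation invariant, and
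\begin{equation}\label{proj}
nV([0,\eta],Z_2,\dots,Z_n)=\|\eta\|\,V(Z_2|\eta^\perp,\dots,Z_n|\eta^\perp),
\end{equation}
where $Z|\eta^\perp$ is the orthogonal projection. A convex body $Z\subset\R^k$ with centroid $g$ satisfies $Z-g\subset-k(Z-g)$. In particular $Z-Z$ lies in a translate of $(k+1)Z$.

We shall also use the following. If $z_1,\dots,z_k\in Z$ maximize $|\det(z_1,\dots,z_k)|$, then by Cramer's rule
\begin{equation}\label{cramer}
Z\subset[-z_1,z_1]+\dots+[-z_k,z_k].
\end{equation}

\subsection{The estimate}

Let $Z_1\subset\dots\subset Z_n\subset\R^n$ be convex bodies containing $0$. In this section $m_j=V(Z_1,\dots,Z_{j-1},Z_j,\dots,Z_j)$, so that $|Z_1|=m_1\leq\dots\leq m_n$. We say that a lattice $\Lambda$ \emph{fills} $(Z_j)$ if there are linearly independent vectors $\eta_j\in\Lambda\cap Z_j$, $1\leq j\leq n$. Equivalently, $\Lambda\cap Z_j$ has rank at least $j$ for every $j$.

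\begin{prop}\label{fill}
Let $\Lambda\subset\R^n$ be a random lattice.

\textup{(a)} It fills $(Z_j)$ with probability $\ll I(n!\,m_n\geq1)\prod_{j<n}\min(1,m_j)$.

\textup{(b)} There are $c_0,C_0>0$, depending only on $n$, with the following property. Suppose that $m_n\geq1$, and let $Z_0\subset Z_1$ be a convex body with $0\in Z_0$ and $|Z_0|\leq1$. Then, with probability $\gg\prod_{j<n}\min(1,m_j)$, the lattice $\Lambda$ fills $(C_0Z_j)$ and avoids $c_0(Z_0-Z_0)$.
\end{prop}

\begin{proof}
For $2\leq j\leq n$ define the seminorm
\[
N_j(\eta)=V([0,\eta],Z_2,\dots,Z_{j-1},Z_j,\dots,Z_j).
\]
For $\eta\in Z_1$ we have $N_j(\eta)\leq m_j$. Project $\Lambda$ and $Z_2,\dots,Z_n$ along a primitive vector $\eta$, and rescale so that the projected lattice is unimodular. By \eqref{proj}, the mixed volumes attached to the projected chain are $nN_2(\eta),\dots,nN_n(\eta)$.

(a) If $\Lambda$ fills $(Z_j)$, then
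\[
1\leq|\det(\eta_1,\dots,\eta_n)|=n!\,V([0,\eta_1],\dots,[0,\eta_n])\leq n!\,m_n.
\]
It remains to bound the probability by the product. This is trivial if $n=1$ or $m_1\geq1$. Otherwise, note that $\eta_1$ may be taken primitive, and that the projection of $\Lambda$ along $\eta_1$ fills the projected chain. By \eqref{siegel} and induction on $n$, the probability is $\ll|Z_1|\prod_{1<j<n}\min(1,m_j)$, as required.

(b) Let $k\geq1$ be the least index with $m_k\geq1$. Replace each of $Z_k,\dots,Z_n$ by $Z'=(1-t)Z_{k-1}+tZ_k$, where $t\in[0,1]$ is chosen so that $V(Z_1,\dots,Z_{k-1},Z',\dots,Z')=1$. The bodies shrink, they still contain $Z_0$, and $m_j$ becomes $\min(1,m_j)$. So it suffices to treat the case $m_n=1$, $Z_0=Z_1$. We use induction on $n$. For $n=1$ we can take $C_0=2$ and $c_0=\frac12$.

Let $n\geq2$, and let $N_1$ be the norm with unit ball $Z_1-Z_1$. Then $\max_{Z_1}N_1\geq\frac12$, and \eqref{cramer} gives $\max_{Z_1}N_j\geq m_j/(2n)$ for $j\geq2$.

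A seminorm $N$ with $a=\max_{Z_1}N>0$ dominates the absolute value of a linear form which takes the value $a$ on $Z_1$. This form also vanishes at $0\in Z_1$. Since $Z_1$ contains the cones over each of its sections, the distribution of the form at a uniform point of $Z_1$ has density at most $n/a$. Hence $N\leq\beta a$ on at most a proportion $2n\beta$ of $Z_1$. Taking $\beta=1/(4n^2)$, we obtain a set $S\subset Z_1$ with $|S|\geq m_1/2$ on which $N_1\gg1$ and $N_j\asymp m_j$ for all $j\geq2$.

Let $\eta\in S$. Since $N_n(\eta)\asymp1$, the induction hypothesis applies to a bounded dilate of the projected chain. So, with $\PP_\eta$-probability $\gg\prod_{1<j<n}m_j$, the projection of $\Lambda$ fills $(CZ_j|\eta^\perp)_{j\geq2}$ and avoids $c(Z_2-Z_2)|\eta^\perp$. Call a primitive vector $\eta\in\Lambda\cap S$ \emph{good} if this happens. By \eqref{siegel}, the expected number of good vectors is $\gg\prod_{j<n}m_j$.

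Suppose that $\Lambda$ has a good vector $\eta$. A point of the projected lattice in $CZ_j|\eta^\perp$ lifts to a point of $\Lambda$ in $CZ_j+[0,\eta]\subset(C+1)Z_j$. Hence $\Lambda$ fills $((C+1)Z_j)$. Every point of $\Lambda$ in $c(Z_1-Z_1)$ is a multiple of $\eta$, and $N_1(\eta)\gg1$, so $\Lambda$ avoids $c_0(Z_1-Z_1)$ for a suitable $c_0$. A packing argument now shows that $\Lambda$ has $O(1)$ points in $Z_1$, hence $O(1)$ good vectors. Therefore a good vector exists with probability $\gg\prod_{j<n}m_j$.
\end{proof}

\section{The case of a general convex body; proof of Theorem \ref{main}}\label{s3}

\subsection{Reduction to the case $0\in\fC$}

Let $\Theta_t(\sigma)$ be the integrand in \eqref{Fdef} with each $m_j$ replaced by $tm_j$, and let $F_t$ be its integral. Thus $F_t(\fC)=F(t^{-1/d}\fC)$. These definitions make sense for any interior point $g$ in place of the centroid.

\begin{prop}\label{core}
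Let $K\subset\R^d$ be a convex body with $0\in K$, and let $g\in K$ satisfy $K-g\subset-2d(K-g)$. Form $F_t$ from $K$ and $g$. If $|K|$ is sufficiently large in terms of $d$, then $F_c\ll p(K)\ll F_C$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{core}]
Let $K$ be the convex hull of $\fC$ and $0$, and let $g$ be the centroid of $\fC$. The sets \eqref{Qdef} are the same for $K$ as for $\fC$. Since $\frac12g\in\fC$, we have
\[
K-g\subset2(\fC-g)\subset-2d(K-g).
\]
We claim that $p(K)\leq p(\fC)\leq p(cK)$. Only the second inequality needs proof, and only when $0\notin\fC$.

Let $\delta g\in\partial\fC$ with $0<\delta\leq\frac12$. Choose a supporting linear form $f$ at this point with $f(g)=1$; then $\delta\leq f\leq d+1$ on $\fC$. The map $Tx=x+f(x)g$ has determinant $2$. For $x\in\fC$ and $\delta\leq b\leq1$,
\[
\frac{b}{b+f(x)}\,Tx=\frac b{b+f(x)}\,x+\frac{f(x)}{b+f(x)}\,bg\in\fC.
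\]
As $b$ varies, the coefficient on the left runs through an interval of length
\[
\frac{(1-\delta)f(x)}{(1+f(x))(\delta+f(x))}\geq\frac1{4(d+2)}.
\]
So every non-zero point of $\frac1{4(d+2)}TK$ has a positive integer multiple in $\fC$. This proves the claim, and Proposition \ref{core} gives
\begin{equation}\label{weak}
F_c(\fC)\ll p(\fC)\ll F_C(\fC).
\end{equation}

It remains to absorb the implied constants into the dilations. Put $\fC$ in John position, with inradius $r$. By \cite[Lemma 2.6, Props.\ 2.8 and 2.9]{S},
\[
\min\bigl(\tfrac12,\,cr^{-d}J(Cr^{1/n})\bigr)\leq p(\fC)\leq Cr^{-d}J(cr^{1/n}),
\]
where $J(a)=\int_{S^{d-1}}p'(a\fC\cap v^\perp)\,dv$ is non-increasing in $a$. Here $p'$ is the avoidance probability in dimension $n$ if $n\geq2$, and the indicator of length at most one if $n=1$. Comparing the upper bound for $\lambda\fC$ with the lower bound for $\fC$, we get $p(\lambda\fC)\ll\lambda^{-d}p(\fC)$ whenever $\lambda$ and $|\fC|$ are sufficiently large. Now apply \eqref{weak} to $\lambda^{-1}\fC$ and $\lambda\fC$, with $\lambda$ a large constant. This gives $F_c(\lambda\fC)\leq p(\fC)\leq F_C(\lambda^{-1}\fC)$.
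\end{proof}

\subsection{The set of admissible slopes}

We turn to Proposition \ref{core}. Put
\[
P=\{y:\ y\cdot x\geq-1\text{ for all }x\in K\}.
\]
Since $0\in K$, we have $K=\{x: y\cdot x\geq-1\text{ for all }y\in P\}$. The hypothesis on $g$ gives
\begin{equation}\label{bound}
-1\leq y\cdot x\leq(2d+1)(1+y\cdot g)\qquad(y\in P,\ x\in K).
\end{equation}
If $g=0$, then $F_t=0$, and $p(K)=0$ by Minkowski's theorem. Otherwise let $\ve\geq0$ be maximal with $-\ve g\in K$. Then $y\cdot g\leq1/\ve$ on $P$, where $1/0=\infty$. So $Q_\sigma$ is empty for $\sigma<\ve$, and \eqref{bound} implies
\begin{equation}\label{refl}
-\ve K\subset(2d+1)(1+\ve)K.
\end{equation}
If $\ve\geq\frac1{4d}$, then $K\cap(-K)\supset cK$, and again $p(K)=0$. If $\ve\geq1$, then $F_t=0$. We may thus assume $\ve<1$ throughout, and $\ve<\frac1{4d}$ for the upper bound.

After a linear change of variables of determinant one, $g=e_d$ and $K\subset\{x_d\geq-\ve\}$. Write points of $P$ as $(v,h)\in\R^n\times\R$. Then $-1\leq h\leq1/\ve$ on $P$, and $(0,h)\in P$ for all finite $h\in[0,1/\ve]$. We identify $Q_\sigma$ with $\{v:(v,1/\sigma)\in P\}$. Define
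\[
A_\sigma=\{v:\ (v,h)\in P\text{ for some }h\leq1/\sigma\}\qquad(0<\sigma\leq1),
\]
and $A_\sigma=\sigma^{-1}A_1$ for $\sigma>1$. These are convex bodies with $0$ in their interior. As $\sigma$ increases, $A_\sigma$ decreases and $\sigma A_\sigma$ increases. Moreover
\begin{equation}\label{AQ}
Q_\sigma\subset A_\sigma\quad(\sigma\leq1),\qquad A_\sigma\subset3Q_\sigma\quad(2\ve\leq\sigma\leq1).
\end{equation}
For the second inclusion, write $(\frac13v,\frac1\sigma)=\frac13(v,h)+\frac23(0,h')$ and note that $0\leq h'\leq2/\sigma\leq1/\ve$.

We also use the increasing family of symmetric bodies
\[
B_\sigma=\{x\in\R^n:\ |v\cdot x|\leq\tfrac18\text{ for all }v\in A_\sigma\}.
\]
Applying \eqref{bound} to $e_d$ and to the points $(v,h)\in P$ with $h\leq1$, we get
\begin{equation}\label{size}
|z|\ll1\quad\text{and}\quad|v\cdot x|\ll1\qquad\text{for }(x,z)\in K,\ v\in A_1.
\end{equation}
Thus $B_1$ contains a constant multiple of the projection of $K$ to $\R^n$, and $|B_1|\gg|K|$. By the Blaschke--Santal\'o inequality, $|A_1|\ll|K|^{-1}$. In particular we may assume $|A_1|\leq1$.

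For a lattice $\Gamma\subset\R^n$, the set of \emph{admissible slopes} is
\[
D(\Gamma)=\{u\in A_1:\ (x,-u\cdot x)\notin K\text{ for all }x\in\Gamma\setminus\{0\}\}.
\]
Since $0\in K$, we have $D(\Gamma)\subset D(\lambda\Gamma)$ for $\lambda\geq1$.

If $y=\rho(u,1)$, $\rho>0$, is primitive in $L^*$, put $\Gamma_y=\{x:(x,-u\cdot x)\in L\}$. Then $\Gamma_y^*=\{v-hu:(v,h)\in L^*\}$. For $L$ random of covolume $\tau$, formula \eqref{siegel} becomes
\begin{equation}\label{unfold}
\E\sum_yf(\rho,u,\Gamma_y)=\frac\tau{\zeta(d)}\int_0^\infty\!\!\int_{\R^n}\E^{\tau\rho}f(\rho,u,\Gamma)\,du\,\rho^n\,d\rho,
\end{equation}
where $\E^b$ is the expectation over a random $\Gamma\subset\R^n$ of covolume $b$.

\subsection{Bounding $p(K)$ from above}

\begin{lem}\label{toD}
There is $b>0$, depending only on $d$, such that $p(K)\ll\E^b|D(\Gamma)|$.
\end{lem}

\begin{proof}
Choose $z_1,\dots,z_d\in K$ as in \eqref{cramer}, and put $T_ix=x+2d\,x_dz_i$. Since $\ve<\frac1{4d}$, we have $\frac12\leq\det T_i\ll1$. For $x\in K$ we have $x_dz_i\in CK$; this follows from \eqref{size} if $x_d\geq0$, and from \eqref{refl} if $x_d<0$. Hence $T_iK\subset C_1K$ with $C_1\asymp1$. The lattices $L_i=C_1T_i^{-1}L$ are random, of covolume $\asymp1$.

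Suppose that $L$ avoids $K$. Then so does every $L_i$. By the flatness theorem there is a primitive $y=(v,h)\in L^*$ with $a:=\max_{x\in K}|y\cdot x|\ll1$. We have $|h|\leq a$ and $\pm y/a\in P$. Choose $i$ with $|y\cdot z_i|\geq a/d$. The transpose of $T_i$ sends $y$ to $(v,h')$, where $h'=h+2d\,y\cdot z_i$ satisfies $a\leq|h'|\leq(2d+1)a$. Hence $u=v/h'\in A_1$, and $L_i^*$ contains a primitive vector $y'=\rho(u,1)$ with $0<\rho\ll1$. As $L_i$ avoids $K$, we have $u\in D(\Gamma_{y'})$.

Bound the probability of this event for each $i$ by \eqref{unfold}. The lemma follows since $\E^b|D(\Gamma)|$ is non-decreasing in $b$.
\end{proof}

\begin{lem}\label{slab}
Let $u\in D(\Gamma)$, and let $x\in\Gamma\cap B_\sigma$ be non-zero. Then $|u\cdot x|\leq\sigma$. If $\sigma\leq1$, then also $\sigma>7\ve$.
\end{lem}

\begin{proof}
For $\sigma>1$ this is immediate from $u\in A_1$. Let $\sigma\leq1$. Changing the sign of $x$, we may assume $z=-u\cdot x\geq0$. Since $u\in A_1\subset A_\sigma$, we have $z\leq\frac18$.

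As $(x,z)\notin K$, there is $(v,h)\in P$ with $v\cdot x+hz<-1$. Now $hz\geq-\frac18$, so $|v\cdot x|>\frac78$. On the other hand $v/\max(1,\sigma h)\in A_\sigma$, so $|v\cdot x|\leq\frac18\max(1,\sigma h)$. Therefore $\sigma h>7$, which gives $\sigma>7\ve$. Finally $hz<|v\cdot x|\leq\frac18\sigma h$, so $z<\frac18\sigma$.
\end{proof}

Let $\Gamma$ have covolume $b$, and define $s_1\geq\dots\geq s_n\geq0$ by
\[
s_j=\inf\{\sigma>0:\ \Gamma\cap B_\sigma\text{ has rank}>n-j\}.
\]
Since $|B_1|\gg|K|$ is large, $B_1$ contains a non-zero point of $\Gamma$. So $s_n\leq1$, and $D(\Gamma)$ is empty unless $s_n\geq7\ve$.

For any $\sigma_j>s_j$ there are independent vectors $x_j\in\Gamma\cap B_{\sigma_j}$. Their determinant is at least $b$ in absolute value, and Lemma \ref{slab} confines $D(\Gamma)$ to the parallelepiped $|u\cdot x_j|\leq\sigma_j$. Hence
\[
|D(\Gamma)|\ll I(s_n\geq7\ve)\,s_1\cdots s_n.
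\]
Put $\bar s_j=\min(1,s_j)$. The box $\prod_j(\bar s_j/2,\bar s_j)$ is preserved by sorting the coordinates into decreasing order. So the decreasing sequences make up at least $1/n!$ of its volume, and
\begin{equation}\label{layer}
|D(\Gamma)|\ll\int_{1>\sigma_1>\dots>\sigma_n>2\ve}\max(1,s_1)^{n-1}\,I(\mathcal E_\sigma)\,d\sigma,
\end{equation}
where $\mathcal E_\sigma$ is the event that $s_j>\sigma_j$ for all $j$.

On $\mathcal E_\sigma$, the rank of $\Gamma\cap B_{\sigma_j}$ is at most $n-j$. Since $B_\sigma^\circ\subset8(A_\sigma-A_\sigma)$, transference shows that $\Gamma^*$ fills the chain $(C(A_{\sigma_j}-A_{\sigma_j}))$. By Proposition \ref{fill}(a) and \eqref{AQ},
\[
\PP(\mathcal E_\sigma)\ll\Theta_C(\sigma).
\]
If $n\geq2$ and in addition $s_1>\lambda\geq1$, we may replace $A_{\sigma_1}$ by the smaller body $A_\lambda$. No mixed volume increases, and the first becomes $\lambda^{-n}|A_1|\leq\lambda^{-n}\min(1,|A_{\sigma_1}|)$. Thus
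\[
\PP(\mathcal E_\sigma\text{ and }s_1>\lambda)\ll\lambda^{-n}\Theta_C(\sigma).
\]
Since $\int_1^\infty\lambda^{n-2}\lambda^{-n}\,d\lambda<\infty$, the integrand in \eqref{layer} has expectation $\ll\Theta_C(\sigma)$. Together with Lemma \ref{toD}, this proves $p(K)\ll F_C$.

\subsection{Bounding $p(K)$ from below}

Put $M=2n+2$. Let $\Sigma(\Gamma)$ be the set of sequences $1\geq\sigma_1\geq\dots\geq\sigma_n>\ve$ for which $\Gamma^*$ fills $(M^{-1}A_{\sigma_j})$.

\begin{lem}\label{box}
If $\Gamma$ has covolume $\rho$, then $|D(\Gamma)|\geq\rho^{-1}|\Sigma(\Gamma)|$.
\end{lem}

\begin{proof}
Let $\sigma\in\Sigma(\Gamma)$, with independent vectors $\eta_j\in\Gamma^*\cap M^{-1}A_{\sigma_j}$. We show that $D(\Gamma)$ contains every point
\[
u=\sum_ja_j\sigma_j\eta_j\qquad(1\leq a_j\leq2).
\]
First, $M\sigma_j\eta_j\in A_1$ and $\sum a_j\leq M$, so $u\in A_1$. Next let $(x,z)\in K$ with $x\in\Gamma\setminus\{0\}$. It suffices to prove $z+u\cdot x>0$. The integers $k_j=\eta_j\cdot x$ are not all zero. If none is negative, then $u\cdot x\geq\sigma_n>\ve\geq-z$.

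Otherwise choose $j$ maximizing $t=-\sigma_jk_j$, so that $t>0$ and $u\cdot x\geq-2nt$. There is $h\in[-1,1/\sigma_j]$ with $(M\eta_j,h)\in P$. Then
\[
hz\geq M|k_j|-1\geq(M-1)|k_j|>1.
\]
As $h,z\geq-1$, both must be positive. Hence $z\geq(M-1)t$ and $z+u\cdot x\geq t>0$.

It follows that $|D(\Gamma)|\geq\rho^{-1}\sigma_1\cdots\sigma_n$ for every $\sigma\in\Sigma(\Gamma)$. By the rank description of filling, $\Sigma(\Gamma)$ is closed under coordinatewise maxima. Its volume is therefore at most the supremum of these products.
\end{proof}

Let $c_1=c_0/(C_0M)$, and let $\mathcal G$ be the event that $\Gamma^*$ avoids $c_1(A_1-A_1)$. By \eqref{size}, we can fix a constant $\rho_0\leq\min(1,c_1)$ such that $|\rho(u,1)\cdot x|<1$ whenever $0<\rho\leq\rho_0$, $u\in A_1$ and $x\in K$.

Count the primitive vectors $y=\rho(u,1)\in L^*$ with $\frac12\rho_0<\rho<\rho_0$, with $u\in D(\Gamma_y)$, and with $\Gamma_y$ satisfying $\mathcal G$. If there is such a vector, then $L\cap K\subset y^\perp$, and so $L$ avoids $K$. There is at most one such vector. Indeed, a second one $y'=\rho'(u',1)$ would give the point $\rho'(u'-u)\in\Gamma_y^*\cap c_1(A_1-A_1)$, forcing $u'=u$ and $y'=y$. By \eqref{unfold} and Lemma \ref{box},
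\[
p(K)\gg\int_{\rho_0/2}^{\rho_0}\int\PP\bigl(\sigma\in\Sigma(\Gamma)\text{ and }\mathcal G\bigr)\,d\sigma\,d\rho,
\]
where $\Gamma$ is random of covolume $\rho$.

Apply Proposition \ref{fill}(b) to $\Lambda=\rho^{1/n}\Gamma^*$, with
\[
Z_j=\rho^{1/n}(C_0M)^{-1}A_{\sigma_j}\quad(1\leq j\leq n),\qquad Z_0=\rho^{1/n}(C_0M)^{-1}A_1.
\]
By \eqref{AQ}, the last probability is $\gg\Theta_c(\sigma)$ whenever $1>\sigma_1>\dots>\sigma_n>\ve$. Since $\Theta_c(\sigma)=0$ for $\sigma_n<\ve$, we obtain $p(K)\gg F_c$. This completes the proof of Proposition \ref{core}, and of Theorem \ref{main}.\qed

\section{The case of a point of power type; proof of Corollaries \ref{power} and \ref{poly}}\label{s4}

In this section constants may depend on $\fC$ and $q$.

\begin{proof}[Proof of Corollary \ref{power}]
By monotonicity and invariance of $p$, we may assume $\fC=K_q$. Reverse the order of the first $n$ coordinates and put $\beta_i=1/q_{n+1-i}$, so that $0\leq\beta_1\leq\dots\leq\beta_n\leq1$. The centroid is $g=ae_d$ with $\frac12\leq a<1$, and $Q_\sigma$ is a translate of
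\[
\Bigl\{v\in\R^n:\ \sum_i|v_i|z^{\beta_i}\leq1+\frac z{a\sigma}\ \text{ for all }0<z\leq1\Bigr\}.
\]
Taking $z=\sigma$ shows that this set lies in the box $|v_i|\leq3\sigma^{-\beta_i}$. It contains the box $|v_i|\leq n^{-1}\sigma^{-\beta_i}$, because $t^{\beta_i}\leq1+t$ for $t>0$.

The mixed volume of $n$ coordinate boxes is $1/n!$ times the permanent of the matrix of their side lengths. With $b_j=\beta_j+\dots+\beta_n>0$, the rearrangement inequality therefore gives
\[
m_j\asymp\sigma_1^{-\beta_1}\cdots\sigma_{j-1}^{-\beta_{j-1}}\sigma_j^{-b_j}.
\]
Substitute $\xi_i=b_i\log(\sigma_{i-1}/\sigma_i)$, where $\sigma_0=1$. Put $S_j=\xi_1+\dots+\xi_j$ and $h_i=(n+1-i)/b_i$. Then $m_j\asymp e^{S_j}$ and $d\sigma\asymp\exp(-\sum h_i\xi_i)\,d\xi$. By Theorem \ref{main}, $p(RK_q)$ is bounded above and below by constant multiples of
\[
\int_{\xi\geq0,\ S_n\geq X}\exp\Bigl(-\sum_{i\leq n}h_i\xi_i-\sum_{j<n}\max(0,X-S_j)\Bigr)\,d\xi,
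\]
for two values $X=d\log R+O(1)$.

Consider the part of this integral where $S_{k-1}<X\leq S_k$. Integrating out $S_k-X$ and $\xi_{k+1},\dots,\xi_n$ contributes a positive constant. What remains is an integral over $\xi_1+\dots+\xi_k=X$, where $\sum_{j<k}(X-S_j)=\sum_{i\leq k}(i-1)\xi_i$. It is therefore the value at $X$ of the convolution of the functions $e^{-(h_i+i-1)\xi}I(\xi>0)$, $1\leq i\leq k$.

For large $X$, such a convolution has order $X^{\mu-1}e^{-\lambda X}$, where $\lambda$ is the least of the rates and $\mu$ is its multiplicity. The term $k=n$ dominates, and $h_i+i-1=\alpha_{n+1-i}$. So the integral has order $X^{\nu-1}e^{-\alpha X}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
The tangent cone of $\fC$ at the origin is the product of $\R^{d-k}$ and a pointed cone of dimension $k$. The latter contains, and is contained in, a linear image of the cone over a $(k-1)$-dimensional cube. Since $\fC$ is bounded and agrees with its tangent cone near the origin, it has type $(1,\dots,1,\infty,\dots,\infty)$, with $k-1$ ones. Thus $\alpha_j=n-j+\max(1,j/(k-1))$. For $k=2$ all $n$ of these numbers equal $n$. For $k\geq3$ they decrease strictly to $n/(k-1)$.
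\end{proof}

\section{Asymptotic formulas; proof of Theorems \ref{near} and \ref{far}}\label{s5}

In this section constants may depend on $K$, and $\fC$ is a translate of $RK$ with $R\to\infty$.

\subsection{The shortest dual vector; proof of Theorem \ref{far}}

Almost surely the shortest non-zero vector of $L^*$ is unique up to sign. Hence \eqref{siegel}, applied to $L^*$, gives
\begin{equation}\label{short}
p(\fC)=\frac1{2\zeta(d)}\int_{\R^d}G(y)\,dy,
\end{equation}
where $G(y)$ is the $\PP_y$-probability that $L$ avoids $\fC$ and that $y$ is a shortest non-zero vector of $L^*$. By the flatness theorem, $G(y)=0$ unless $\|y\|\ll R^{-1}$.

\begin{lem}\label{G}
Fix $\beta>0$. The following hold uniformly in $\fC$ and in $0<\|y\|\ll R^{-1}$.

\textup{(a)} If the interval $y\cdot\fC$ contains no non-zero integer, then
\[
G(y)=\PP_y(L\cap y^\perp\text{ avoids }\fC)+o(1).
\]

\textup{(b)} If it contains an integer at distance at least $\beta$ from both endpoints, then $G(y)=o(1)$.
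\end{lem}

\begin{proof}
(a) We have $L\cap\fC\subset y^\perp$. Moreover $y$ is shortest unless the projection of $L^*$ to $y^\perp$ has a non-zero vector of length at most $\|y\|$. That projection is random of covolume $\|y\|^{-1}\gg R$, so this has probability $o(1)$.

(b) Let $k$ be the integer. By convexity, the section of $\fC$ by the hyperplane $y\cdot x=k$ contains an $n$-dimensional ball of radius $\gg\beta R$ which misses the origin. The hyperplane contains a coset of $L\cap y^\perp$. This lattice is random of covolume $\ll R^{-1}$, so its covering radius tends to zero in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{far}]
Here constants may also depend on $\eta$. There are a unit vector $e$ and $a\geq\eta$ with $a\leq R^{-1}e\cdot x\leq a+C$ for $x\in\fC$. Along each line $y=y_0+tR^{-1}e$, both endpoints of $y\cdot\fC$ are thus increasing functions of $t$, with slopes in $[a,a+C]$. On a bounded range of $t$, each comes close to $O(a+1)$ integers, and stays within $\beta$ of any one of them for time at most $2\beta/a$.

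Hence the $y$ with $\|y\|\ll R^{-1}$ for which an endpoint is within $\beta$ of an integer have measure $O(\beta R^{-d})$. For all other $y$, Lemma \ref{G} gives $G(y)=I(y\cdot\fC\cap\Z=\emptyset)+o(1)$. Letting $\beta\to0$ in \eqref{short} gives the stated formula with an additive error $o(R^{-d})$. This suffices, since $p(\fC)\gg R^{-d}$ by \cite[Cor.\ 2.12]{S}.
\end{proof}

\subsection{Vanishing of $p(\fC)$}

We turn to Theorem \ref{near}. Applying a unimodular linear map in the first $n$ coordinates, and rescaling $K$ and $R$, we may assume that $H$ is the identity. Then
\[
\kappa=R^{-n},\qquad w=Rw_0,\qquad\theta=2R\delta w^{2/n},
\]
where $w_0$ is the width of $K$ in the direction $e_d$. Write $x=(x',x_d)$. The body $K$ contains a ball tangent to $\{x_d=0\}$ at the origin, and $K\subset\{x_d\geq c\|x'\|^2\}$.

Suppose that $\limsup\theta<-\theta_1<-\gamma_n$, and that along a sequence $R\to\infty$ there are unimodular lattices $L_R$ avoiding $\fC$. Choose $\lambda\in\R^n$ with $w_0(\lambda,1)\in K$. The open segment from $0$ to this point lies in the interior of $K$. Consider the unimodular map
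\[
\Phi(x',x_d)=\bigl(w^{1/n}(x'-x_d\lambda),\,x_d/w\bigr).
\]
Every compact subset of the slab $0<x_d<1$ lies in $\Phi\fC$ for large $R$. For bounded $x'$, \eqref{taylor} shows that $(x',0)\in\Phi\fC$ if $(1+o(1))\|x'\|^2\leq-\theta$. By convexity, $\Phi\fC$ eventually contains the cylinder $\|x'\|^2\leq\theta_1$, $0\leq x_d\leq\frac12$. So $\Phi L_R$ avoids this cylinder and its reflection in the origin.

By Mahler's compactness criterion, a subsequence of $\Phi L_R$ converges to a unimodular lattice $L_\infty$. It has no point in the open slab, so its last coordinates form a group $t\Z$ with $t\geq1$. Therefore $L_\infty\cap\{x_d=0\}$ is an $n$-dimensional lattice of covolume $1/t\leq1$. Its non-zero vectors satisfy $\|x'\|^2\geq\theta_1>\gamma_n$, which is impossible. This proves the last assertion of Theorem \ref{near}.

\subsection{The main term}

We need a dominating function, which we take from \cite[Thm.\ 1.2]{S}.

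\begin{lem}\label{tail}
Fix $b\geq1$. If $s\leq b$ and $\Gamma\subset\R^n$ is random of covolume at most $b$, then $\PP(z\in\cV_s(\Gamma))\ll_b(1+\|z\|)^{-d}$.
\end{lem}

\begin{proof}
We may assume that $s=b$ and that $\|z\|$ is large. The event says that $\Gamma$ avoids the open ball with centre $z$ and radius $r=(\|z\|^2-b)^{1/2}$. This is impossible if $n=1$. If $n\geq2$, the cited theorem bounds the probability by $O(v^{-2}+\tau^{(n-1)/2}v^{-1})$. Here $v\gg_b\|z\|^n$ is the volume of the ball divided by the covolume, and $\tau=1-r/\|z\|\ll_b\|z\|^{-2}$. The bound is $\ll_b\|z\|^{1-2n}\leq\|z\|^{-d}$.
\end{proof}

It suffices to prove \eqref{nearres} along sequences on which $\theta$ has a limit in $[-\infty,\infty]$. If $\theta\to-\infty$, then $p(\fC)$ and $\Psi(\theta)$ are both eventually zero, so we exclude this case. Put
\[
\ell=w^{-1/n}\max(1,\theta)^{1/2},\qquad s=\frac{2R\delta}{\ell^2}=\frac{\theta}{\max(1,\theta)}.
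\]
Then $\ell=o(R)$, $w\ell^n\geq1$, and $s$ tends to a finite limit $s_\infty\leq1$. In \eqref{short} we restrict to $y_d>0$, which removes the factor $\frac12$, and substitute
\[
y=\frac aw\Bigl(-\frac{\ell z}R,\,1\Bigr),\qquad dy=w^{-d}\Bigl(\frac\ell R\Bigr)^na^n\,da\,dz\qquad(a>0,\ z\in\R^n).
\]
Only $a\ll1$ contributes. Let $\Gamma$ be $\ell^{-1}$ times the projection of $L\cap y^\perp$ to $\R^n$. Under $\PP_y$ it is random of covolume $a/(w\ell^n)$. Put $\chi(a,z)=\PP(z\in\cV_s(\Gamma))$.

We first show that, for almost every $(a,z)$,
\begin{equation}\label{ptwise}
G(y)-I(a<1)\chi(a,z)\to0.
\end{equation}
The interval $y\cdot\fC$ converges to $[0,a]$. For $a>1$, Lemma \ref{G}(b) gives \eqref{ptwise}. For $a<1$, Lemma \ref{G}(a) shows that $G(y)$ is, up to $o(1)$, the probability that $\Gamma$ avoids the set
\[
\{x\in\R^n:\ (\ell x,\ \ell^2z\cdot x/R)\in\fC\}.
\]
These sets are uniformly bounded, since $K\subset\{x_d\geq c\|x'\|^2\}$. By \eqref{taylor}, they are defined by an inequality
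\[
\|x\|^2+s_\infty+o(1)\leq2z\cdot x,
\]
with $o(1)$ uniform in $x$. The same description applies to the balls whose avoidance probability is $\chi(a,z)$.

If $\theta$ has a finite limit, the covolume of $\Gamma$ has a positive limit. Realize all the $\Gamma$ as dilates of one random lattice. By Fubini's theorem, for almost every $z$ the limit lattice almost surely has no non-zero point on the sphere $\|x\|^2+s_\infty=2z\cdot x$. So the two probabilities have the same limit. If $\theta\to\infty$, the covolume tends to zero and $s_\infty=1$. Then both probabilities tend to $1$ for $\|z\|<1$, where the sets are eventually empty, and to $0$ for $\|z\|>1$, where they contain a fixed ball. This proves \eqref{ptwise}.

Next we dominate. Lemma \ref{tail} gives $\chi(a,z)\ll(1+\|z\|)^{-d}$. The body $\fC$ contains a ball of radius $r\asymp R$ with centre $q=(r+\delta)e_d$, and $s':=\|q\|^2-r^2\leq C\ell^2$. If $L$ avoids this ball, then the projection of $q$ to $y^\perp$ lies in $\cV_{s'}(L\cap y^\perp)$. The covolume of $L\cap y^\perp$ is $\|y\|\ll R^{-1}\ll\ell^n$. Rescaling by $\ell^{-1}$ and using Lemma \ref{tail}, we get
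\[
G(y)\ll\bigl(1+R\ell^{-1}\sin\varpi\bigr)^{-d},
\]
where $\varpi$ is the angle between $y$ and $e_d$. For $\varpi\leq\frac\pi4$ this is $\ll(1+\|z\|)^{-d}$, which is integrable over $\R^n$. The region $\frac\pi4<\varpi\leq\frac\pi2$ contributes $\ll R^{-d}(\ell/R)^d=o(w^{-d}(\ell/R)^n)$ to \eqref{short}. By dominated convergence,
\[
p(\fC)=\frac{w^{-d}}{\zeta(d)}\Bigl(\frac\ell R\Bigr)^n\Bigl(\int_0^1a^n\int_{\R^n}\chi(a,z)\,dz\,da+o(1)\Bigr).
\]
By scaling, the inner integral equals
\[
\E|\cV_s(\Gamma)|=\frac a{w\ell^n}\,W(\theta a^{-2/n}).
\]
Hence
\[
p(\fC)=\frac{\kappa}{(d+1)\zeta(d)\,w^{d+1}}\bigl(\Psi(\theta)+o(w\ell^n)\bigr).
\]
Since $w\ell^n=\max(1,\theta)^{n/2}\ll1+\Psi(\theta)$, Theorem \ref{near} follows.\qed

\begin{proof}[Proof of Corollary \ref{bdry}]
If $\det H>0$, take $\delta=0$ in Theorem \ref{near} and use $\Psi(0)=1$. If $\det H=0$, let $\phi$ denote the whole lower boundary function of $K$, and apply the first case to
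\[
K_t=\{x\in K:\ x_d\geq\phi(x')+t\|x'\|^2\}\subset K\qquad(t>0).
\]
As $t\to0$, the curvature of $K_t$ at the origin tends to zero. Its width stays bounded below, since $K_t$ contains $K\cap\R e_d$. Hence $R^{2d}p(RK)\to0$. For the unit ball, $\det H=1$ and $w_0=2$.
\end{proof}

\end{document}
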